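\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bias}{\mathcal{B}}
\newcommand{\variance}{\mathcal{V}}
\newcommand{\risk}{\mathcal{R}_{\rho}}
\newcommand{\reg}{f^{\dagger}}
\newcommand{\estl}{\hat f_{\lambda}}
\newcommand{\dl}{d_{\lambda}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dotp}[1]{\langle #1\rangle}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\tr}{tr}

\title{Risk bounds for kernel regularization: \\
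a short proof from scalar inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dicker, Foster, and Hsu bounded the finite-sample risk of a general class of
kernel regularization methods, including ridge regression and principal
component regression, in terms of the effective dimension, a source condition,
and the qualification of the method. We give a short, self-contained proof of
their theorem. It needs only a one-sided comparison between the empirical and
population covariance operators. We obtain this comparison by summing a scalar
Taylor inequality over two eigenbases, and the same summation takes care of
very smooth regression functions. No operator concentration inequality is
quoted, and neither Lieb's theorem nor the Golden--Thompson inequality is used.
The resulting bound is at least as sharp as the original in every term, and it
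holds for all sample sizes and all values of the regularization parameter.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(y_1,x_1),\dotsc,(y_n,x_n)$ be independent draws from a distribution
$\rho$ on $\R\times\cX$, and write $\rho_{\cX}$ for the law of $x_i$. The
object to be estimated is the conditional mean $\reg(x)=\E[y_i\mid x_i=x]$, and
an estimator $\hat f$ is judged by its risk
\[
  \risk(\hat f) \ = \
  \E\Bigl[\,\norm{\hat f-\reg}_{L^2(\rho_{\cX})}^2\Bigr] \,.
\]
Many kernel methods estimate $\reg$ by applying an approximate inverse
$g_\lambda$ to the empirical covariance operator $\Sigma$ of a reproducing
kernel Hilbert space (RKHS). Kernel ridge regression (KRR) and kernel principal
component regression (KPCR) are the standard examples. The main theorem of
\citet{dfh} is an explicit risk bound for all such methods at once. It is the
source of their minimax rates, and of their comparison between KRR and KPCR.

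This paper gives a simpler proof of that theorem. With $T=\E[\Sigma]$, the
argument has three steps.
\begin{enumerate}
  \item[(i)] The method enters only through two scalar bounds involving
  $t\vee\lambda=\max\{t,\lambda\}$. On the event $T\preceq2\Sigma+\lambda I$,
  these bounds control both bias and variance.
  \item[(ii)] That event has high probability. Inside a trace exponential, each
  random summand of $\Sigma$ can be replaced by three quarters of its mean.
  This follows from the scalar Taylor expansion of $e^b$ around $a$.
  \item[(iii)] Strong source conditions also require a power of $T$ to be
  compared with a power of $\Sigma$. In the Hilbert--Schmidt norm this is a
  scalar Lipschitz estimate followed by a variance computation.
\end{enumerate}
In both (ii) and (iii), the passage from scalars to operators rests on one
identity: if $A$ and $B$ are self-adjoint, $Au=au$, and $Bv=bv$, then
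$\dotp{u,(A-B)v}=(a-b)\dotp{u,v}$. The only facts taken for granted are the
spectral theorem, elementary properties of the trace, and Markov's inequality.

Theorem~\ref{thm:main} states what the argument proves, and
Corollary~\ref{cor:dfh} recovers the theorem of \citet{dfh} with its original
constants.

\section{Related work}\label{sec:related}

We keep the outline of \citet{dfh}: a bias-variance decomposition, analyzed
separately on a good event and on its complement. Their proof controls the good
event with a two-sided Bernstein inequality for operators, adapted from
\citet{tropp2015} and \citet{minsker}, which in turn depends on Lieb's
concavity theorem \citep{lieb}. They then integrate the Bernstein tail to
obtain a second moment, and use binomial series to prove two perturbation
bounds for operator powers. None of these ingredients is needed here.

General regularization methods have also been analyzed by \citet{bauer},
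\citet{blanchard}, and \citet{lin}, among others. The last of these covers more
general source conditions and norms than we do, and it too relies on quoted
operator concentration inequalities. One can avoid operator-norm concentration
by measuring all deviations in the Hilbert--Schmidt norm
\citep{caponnetto,blanchard}. The good event is then likely only when $n\lambda$
exceeds a multiple of the effective dimension. The theorem of \citet{dfh} needs
just the logarithm of the effective dimension for this, so it is out of reach
of that approach. In a different direction, \citet{cheng} obtains precise risk
approximations for analytic $g_\lambda$, under concentration assumptions on the
features.

The closest work in spirit is the elementary analysis of KRR by
\citet{mourtada}. It uses exchangeability and the Sherman--Morrison formula,
and is therefore tied to the resolvent $(\Sigma+\lambda I)^{-1}$. It does not
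apply to KPCR, and it gives the correct order of the bias only for $\zeta=0$ in
the source condition below. It is well known that a lower bound on the sample
covariance is enough for least squares problems; see \citet{oliveira2016} and
the discussion in \citep{mourtada}.

Several of our tools have established origins. Removing independent summands
from a trace exponential one at a time is the method of \citet{ahlswede},
\citet{oliveira2010}, and \citet{tropp2012}, who justify each step by the
Golden--Thompson inequality or by Lieb's theorem. Summing a scalar inequality
over two eigenbases is the generalized Klein inequality \citep{petz}.
\citet{mackey} brought it to matrix concentration: they combine it with
exchangeable pairs to get a differential inequality for the trace moment
generating function, and our scalar estimate is a second-order relative of
theirs. The function $e^y-1-y$ was used to remove the ambient dimension by
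\citet{hkz} and \citet{minsker}, and adding one to its trace before applying
Markov's inequality is an idea of \citet{martinez}. Lemma~\ref{lem:lipschitz}
is classical \citep{birman} and has been used in this area before
\citep[e.g.,][]{lin}.

For matrices, the inequality in Lemma~\ref{lem:replace} also follows from
Lieb's theorem. Our contribution is its direct derivation from
Lemma~\ref{lem:taylor}, which we have not found in the literature, together
with the short route from there to the full risk bound.

\section{Statistical setting and assumptions}\label{sec:setting}

The assumptions are those of \citet{dfh}. The errors
$\epsilon_i=y_i-\reg(x_i)$ satisfy $\E[\epsilon_i^2\mid x_i]\le\sigma^2$ almost
surely. The kernel $K$ is symmetric and positive definite, satisfies
$\sup_xK(x,x)\le\kappa^2$, and has an absolutely convergent expansion
\[
  K(x,\tilde x) \ = \ \sum_j t_j^2\,\psi_j(x)\psi_j(\tilde x) \,,
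\]
where the $\psi_j$ are orthonormal in $L^2(\rho_{\cX})$ and
$t_1\ge t_2\ge\dotsb>0$. We omit zero eigenvalues, so the sum may be finite.
The functions $\phi_j=t_j\psi_j$ form an orthonormal basis of the RKHS $\cH$.

For $\zeta\ge0$, let $\cH_\zeta$ consist of the functions
$f=\sum_j\theta_j\psi_j$ for which
\[
  \norm{f}_{\cH_\zeta}^2 \ = \ \sum_j\frac{\theta_j^2}{t_j^{2(1+\zeta)}}
  \ < \ \infty \,.
\]
Thus $\cH_\zeta\subseteq\cH_0=\cH$. The \emph{source condition} is
$\reg\in\cH_\zeta$. The \emph{effective dimension} at level $\lambda>0$ is
$\dl=\sum_jt_j^2/(t_j^2+\lambda)$.

\section{Regularization}

\subsection{Operators of interest}

Inner products are taken in $\cH$. We write $\norm{\cdot}$ for the norm of
$\cH$ and for the operator norm, $\norm{\cdot}_{\HS}$ for the Hilbert--Schmidt
norm, and $A\preceq B$ when $B-A$ is positive semidefinite. For $u\in\cH$, the
operator $u\otimes u$ maps $f$ to $\dotp{f,u}u$. With
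$K_x=K(x,\cdot)=\sum_j\phi_j(x)\phi_j$, set
\[
  \Sigma \ = \ \frac1n\sum_{i=1}^nK_{x_i}\otimes K_{x_i} \,,
  \qquad
  T \ = \ \E[\Sigma] \ = \ \sum_jt_j^2\,\phi_j\otimes\phi_j \,.
\]
Both operators are positive semidefinite with trace at most $\kappa^2$. For
$f\in\cH$ we have $\norm{f}_{L^2(\rho_{\cX})}=\norm{T^{1/2}f}$. The source
condition says that $\reg=T^{\zeta/2}\alpha$ for some $\alpha\in\cH$ with
$\norm{\alpha}=\norm{\reg}_{\cH_\zeta}$.

\subsection{Basic definitions}

Let $g_\lambda\colon[0,\infty)\to[0,\infty)$, $\lambda>0$, be measurable
functions, and put $h_\lambda(t)=1-tg_\lambda(t)$. We call $\{g_\lambda\}$ a
\emph{regularization family} if
\[
  tg_\lambda(t)\le1 \,, \qquad
  |h_\lambda(t)|\le1 \,, \qquad
  g_\lambda(t)\le\lambda^{-1}
  \qquad (0<t\le\kappa^2) \,.
\]
These are conditions R1--R3 of \citep{dfh}, with equality allowed. The family
has \emph{qualification at least $p$} if, for some $\xi\ge p$, we have
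$|h_\lambda(t)|t^\xi\le\lambda^\xi$ on $(0,\kappa^2]$. In that case,
considering $t\le\lambda$ and $t>\lambda$ separately gives
\begin{equation}\label{eq:filter}
  tg_\lambda(t)^2 \ \le \ \frac1{t\vee\lambda} \,,
  \qquad
  |h_\lambda(t)| \ \le \ \Bigl(\frac{\lambda}{t\vee\lambda}\Bigr)^{p}
  \qquad (0\le t\le\kappa^2) \,.
\end{equation}
The proof uses nothing about $g_\lambda$ beyond \eqref{eq:filter}.

\subsection{Estimators}

The estimator attached to a regularization family is
\begin{equation}\label{eq:est}
  \estl \ = \ g_\lambda(\Sigma)\,\frac1n\sum_{i=1}^ny_iK_{x_i} \,.
\end{equation}
The choice $g_\lambda(t)=1/(t+\lambda)$ gives KRR, for which $p=1$ is allowed.
The choice $g_\lambda(t)=t^{-1}\ind{t\ge\lambda}$ gives KPCR, for which every
$p$ is allowed.

\section{Main results}\label{sec:main}

\subsection{General bound on the risk}

\begin{theorem}\label{thm:main}
  Let $\reg\in\cH_\zeta$ with $\zeta\ge0$, and let $\estl$ be given by
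  \eqref{eq:est} for a regularization family with qualification at least
  $\max\{(\zeta+1)/2,1\}$. Fix any $n\ge1$ and $\lambda>0$, and let $L<\infty$
  satisfy
  \begin{equation}\label{eq:L}
    \sup_{x\in\cX}\sum_j\frac{t_j^2}{t_j^2+\lambda}\,\psi_j(x)^2 \ \le \ L \,.
  \end{equation}
  Then
  \begin{align*}
    \risk(\estl) \ \le \
    & \min\{3^{\zeta+1},9\}\,\norm{\reg}_{\cH_\zeta}^2\lambda^{\zeta+1}
    + \frac{4\dl\sigma^2}{n}
    + 4\dl\Bigl(\norm{\reg}_{\cH}^2t_1^2
      +\frac{\kappa^2\sigma^2}{\lambda n}\Bigr)\exp\Bigl(-\frac{n}{8L}\Bigr)
    \\
    & + \ind{\zeta>1}\cdot\frac32\,\zeta^2\,\norm{\reg}_{\cH_\zeta}^2
      (t_1^2+\lambda)^{\zeta-1}\,\frac{\kappa^4}{n} \,.
  \end{align*}
\end{theorem}

The proof is in Appendix~\ref{sec:proof}. It uses three lemmas about operators,
which are proved in Appendix~\ref{sec:support}.

\subsection{Implications for the bound of Dicker, Foster, and Hsu}

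\begin{corollary}[Theorem~1 of \citep{dfh}]\label{cor:dfh}
  Let $\reg$ and $\estl$ be as in Theorem~\ref{thm:main}. Suppose that
  $0\le\delta\le1$ and
  $\sup_{x\in\cX}\sum_jt_j^{2(1-\delta)}\psi_j(x)^2\le\kappa_\delta^2<\infty$.
  Then
  \begin{align*}
    \risk(\estl) \ \le \
    & 2^{\zeta+3}\norm{\reg}_{\cH_\zeta}^2\lambda^{\zeta+1}
    + \frac{4\dl\sigma^2}{n}
    + 4\dl\Bigl(\norm{\reg}_{\cH}^2t_1^2
      +\frac{\kappa^2\sigma^2}{\lambda n}\Bigr)
      \exp\Bigl(-\frac{3\lambda^{1-\delta}n}{28\kappa_\delta^2}\Bigr)
    \\
    & + \ind{\zeta>1}\cdot16\zeta^2(3/2)^{\zeta-1}\norm{\reg}_{\cH_\zeta}^2
      (t_1^2+\lambda)^{\zeta-1}\kappa^4
      \Bigl(\frac{34}{n}+\frac{15}{n^2}\Bigr) \,.
  \end{align*}
\end{corollary}

\begin{proof}
  Since $t_j^{2\delta}\lambda^{1-\delta}\le t_j^2+\lambda$, condition
  \eqref{eq:L} holds with $L=\kappa_\delta^2/\lambda^{1-\delta}$. Now compare
  the two bounds term by term. We have $3^{\zeta+1}\le\frac92\cdot2^\zeta$ for
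  $\zeta\le1$, and $9\le2^{\zeta+3}$ for $\zeta>1$. Also $1/8>3/28$ and
  $3/2<16\cdot34$.
\end{proof}

\begin{remark}
  The statement in \citep{dfh} additionally assumes
  $(8/3+2\sqrt{5/3})\kappa_\delta^2/n\le\lambda^{1-\delta}\le\kappa_\delta^2$.
  Neither restriction is needed. For $\zeta<1$, Case~1 in the proof of their
  Lemma~3 arrives at the leading constant $16$, which is larger than the stated
  $2^{\zeta+3}$. Corollary~\ref{cor:dfh} confirms the stated constant.
\end{remark}

\section{Discussion}

Two facts about the design are enough for the risk bound: the sample covariance
is rarely much smaller than $T$, and
$\E\norm{\Sigma-T}_{\HS}^2\le\kappa^4/n$. The second is used only when
$\zeta>1$, which explains the indicator in Theorem~\ref{thm:main}. The first is
easy because it is one-sided. Subtracting a positive operator can only decrease
a trace exponential, and a second-order scalar expansion measures that decrease
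accurately enough. The argument works directly with trace-class operators, so
no finite-dimensional approximation is required. We have not treated
$\reg\notin\cH$, nor the separate result of \citep{dfh} on KPCR for targets in
a finite-dimensional subspace.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $M$ be the operator obtained by applying $t\mapsto t\vee\lambda$ to
$\Sigma$. By \eqref{eq:filter}, the estimator is controlled by negative powers
of $M$, while the risk is measured by $T$. The two are linked by the event
\[
  \cG \ = \ \{\,T\preceq2\Sigma+\lambda I\,\} \,.
\]
Since $\Sigma\preceq M$ and $\lambda I\preceq M$, we have
\begin{equation}\label{eq:good}
  T\preceq3M \quad\text{and}\quad T+\lambda I\preceq4M
  \qquad\text{on }\cG \,.
\end{equation}

\subsection{Bias-variance decomposition}

\begin{proposition}\label{prop:bv}
  We have $\risk(\estl)\le\E[\bias+\variance]$, where
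  \[
    \bias \ = \ \norm{T^{1/2}h_\lambda(\Sigma)\reg}^2 \,,
    \qquad
    \variance \ = \ \frac{\sigma^2}{n}\tr(TM^{-1}) \,.
  \]
\end{proposition}

\begin{proof}
  Substituting $y_i=\dotp{\reg,K_{x_i}}+\epsilon_i$ in \eqref{eq:est} gives
  \[
    \estl-\reg \ = \ -h_\lambda(\Sigma)\reg
    +\frac1n\sum_{i=1}^n\epsilon_i\,g_\lambda(\Sigma)K_{x_i} \,.
  \]
  Given $x_1,\dotsc,x_n$, the $\epsilon_i$ are independent and centered, with
  variance at most $\sigma^2$. So the conditional expectation of
  $\norm{T^{1/2}(\estl-\reg)}^2$ is at most
  \[
    \bias+\frac{\sigma^2}{n^2}\sum_{i=1}^n
      \norm{T^{1/2}g_\lambda(\Sigma)K_{x_i}}^2
    \ = \ \bias+\frac{\sigma^2}{n}\tr\bigl(T\Sigma g_\lambda(\Sigma)^2\bigr)\,,
  \]
  and $\Sigma g_\lambda(\Sigma)^2\preceq M^{-1}$ by \eqref{eq:filter}.
\end{proof}

\subsection{Probabilistic bounds}

For a self-adjoint trace-class operator $A$, write $F(A)=\tr(e^A-I)$.

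\begin{lemma}\label{lem:prob}
  We have $\Prob(\cG^c)\le4\dl\,e^{-n/(8L)}$ and
  $\E\norm{\Sigma-T}_{\HS}^2\le\kappa^4/n$.
\end{lemma}

\begin{proof}
  The second claim holds because $\Sigma$ is an average of $n$ independent
  operators with mean $T$ and Hilbert--Schmidt norm at most $\kappa^2$.

  For the first, note that $\cG$ always occurs if $t_1^2\le\lambda$. We may
  therefore assume $t_1^2>\lambda$, so that $\dl>1/2$. Put $N=n/L$,
  $W=(T+\lambda I)^{-1/2}$, and
  \[
    X_i \ = \ \frac{(WK_{x_i})\otimes(WK_{x_i})}{2L} \,,
    \qquad
    Y \ = \ \sum_{i=1}^n(\E X_i-X_i) \ = \ \frac N2\,W(T-\Sigma)W \,.
  \]
  Then $X_i\succeq0$, and $\tr X_i\le1/2$ by \eqref{eq:L}. The eigenvalues of
  $WTW$ lie in $[0,1]$ and sum to $\dl$. Lemma~\ref{lem:replace} and the
  inequality $e^{cs}-1\le s(e^c-1)$ for $s\in[0,1]$ give
  \[
    \E F(Y) \ \le \ F\Bigl(\frac N8\,WTW\Bigr) \ \le \ \dl\,(e^{N/8}-1) \,.
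  \]
  Let $\eta_1,\eta_2,\dotsc$ be the eigenvalues of $Y$, and set
  \[
    Z \ = \ 1+F(Y)-\tr Y \ = \ 1+\sum_k(e^{\eta_k}-1-\eta_k) \,.
  \]
  Every term of this sum is nonnegative. Since $\E\tr Y=0$ and $1<2\dl$, we
  have $\E Z\le2\dl\,e^{N/8}$.

  The event $\cG$ can be written as $T-\Sigma\preceq\frac12(T+\lambda I)$, that
  is, $Y\preceq\frac N4I$. So on $\cG^c$ some $\eta_k$ exceeds $N/4$, and
  $Z\ge e^{\eta_k}-\eta_k\ge\frac12e^{\eta_k}\ge\frac12e^{N/4}$. Markov's
  inequality gives $\Prob(\cG^c)\le4\dl\,e^{-N/8}$.
\end{proof}

\subsection{Bias bound}

\begin{lemma}\label{lem:bias}
  We always have $\bias\le t_1^2\norm{\reg}_{\cH}^2$. On $\cG$,
  \[
    \bias \ \le \ \norm{\reg}_{\cH_\zeta}^2
    \Bigl(\min\{3^{\zeta+1},9\}\,\lambda^{\zeta+1}
    +\ind{\zeta>1}\cdot\frac32\,\zeta^2(t_1^2+\lambda)^{\zeta-1}
      \norm{\Sigma-T}_{\HS}^2\Bigr) \,.
  \]
\end{lemma}

\begin{proof}
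  The first claim follows from $\norm{T}=t_1^2$ and
  $\norm{h_\lambda(\Sigma)}\le1$. For the second, let $q=\zeta\vee1$. Then
  \eqref{eq:filter} holds with $p=(q+1)/2$, so
  $Mh_\lambda(\Sigma)^2\preceq\lambda^{q+1}M^{-q}$. Using $T\preceq3M$ and
  $\reg=T^{\zeta/2}\alpha$, we obtain
  \begin{equation}\label{eq:bias}
    \bias \ \le \ 3\,\norm{M^{1/2}h_\lambda(\Sigma)\reg}^2
    \ \le \ 3\lambda^{q+1}\,\norm{M^{-q/2}T^{\zeta/2}}^2\,
      \norm{\reg}_{\cH_\zeta}^2 \,.
  \end{equation}

  \emph{Case 1: $\zeta\le1$.}
  The arithmetic-geometric mean inequality, applied to the eigenvalues of $T$,
  gives
  \[
    (3\lambda)^{1-\zeta}\,T^\zeta
    \ \preceq \ \zeta T+(1-\zeta)\,3\lambda I \ \preceq \ 3M \,.
  \]
  Hence $\norm{M^{-1/2}T^{\zeta/2}}^2=\norm{M^{-1/2}T^\zeta M^{-1/2}}
  \le3^\zeta\lambda^{\zeta-1}$, and \eqref{eq:bias} yields
  $\bias\le(3\lambda)^{\zeta+1}\norm{\reg}_{\cH_\zeta}^2$.

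  \emph{Case 2: $\zeta>1$.}
  Let $\tau=t_1^2+\lambda$ and $w(t)=\min\{t\vee\lambda,\tau\}^{\zeta/2}$. This
  function is constant on either side of $[\lambda,\tau]$. On that interval its
  derivative is
  \[
    \frac\zeta2\,t^{(\zeta-1)/2}\,t^{-1/2}
    \ \le \ \frac\zeta2\,\tau^{(\zeta-1)/2}\lambda^{-1/2} \ =: \ \ell \,,
  \]
  so $w$ is $\ell$-Lipschitz. We have $t^{\zeta/2}\le w(t)$ on the spectrum of
  $T$, and $w(t)\le(t\vee\lambda)^{\zeta/2}$ everywhere. Therefore
  $\norm{w(T)^{-1}T^{\zeta/2}}\le1$ and $\norm{M^{-\zeta/2}w(\Sigma)}\le1$. By
  the triangle inequality and Lemma~\ref{lem:lipschitz},
  \[
    \norm{M^{-\zeta/2}T^{\zeta/2}}
    \ \le \ \norm{M^{-\zeta/2}w(T)}
    \ \le \ 1+\lambda^{-\zeta/2}\norm{w(T)-w(\Sigma)}
    \ \le \ 1+\lambda^{-\zeta/2}\,\ell\,\norm{\Sigma-T}_{\HS} \,.
  \]
  Inserting this in \eqref{eq:bias} and using $(1+s)^2\le2+2s^2$ gives
  \[
    \bias \ \le \ \norm{\reg}_{\cH_\zeta}^2
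    \Bigl(6\lambda^{\zeta+1}
    +\frac32\,\zeta^2\tau^{\zeta-1}\norm{\Sigma-T}_{\HS}^2\Bigr) \,.
    \qedhere
  \]
\end{proof}

\subsection{Variance bound}

\begin{lemma}\label{lem:variance}
  We always have $\variance\le\kappa^2\sigma^2/(\lambda n)$. On $\cG$,
  $\variance\le4\dl\sigma^2/n$.
\end{lemma}

\begin{proof}
  The first claim follows from $M^{-1}\preceq\lambda^{-1}I$ and
  $\tr T\le\kappa^2$. On $\cG$, \eqref{eq:good} gives
  $\norm{(T+\lambda I)^{1/2}M^{-1/2}}\le2$. The adjoint has the same norm, so
  $M^{-1}\preceq4(T+\lambda I)^{-1}$ and $\tr(TM^{-1})\le4\dl$.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:main}}

Proposition~\ref{prop:bv} and the unconditional bounds in
Lemmas~\ref{lem:bias} and~\ref{lem:variance} give
\[
  \risk(\estl) \ \le \ \E\bigl[(\bias+\variance)\,\mathbf{1}_{\cG}\bigr]
  +\Bigl(\norm{\reg}_{\cH}^2t_1^2+\frac{\kappa^2\sigma^2}{\lambda n}\Bigr)
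  \Prob(\cG^c) \,.
\]
Bound $\bias$ and $\variance$ on $\cG$ by the same two lemmas, and then bound
$\Prob(\cG^c)$ and $\E\norm{\Sigma-T}_{\HS}^2$ by Lemma~\ref{lem:prob}. The
result is the inequality of Theorem~\ref{thm:main}. \qed

\section{Supporting results}\label{sec:support}

In this appendix, $A$, $B$, and $X$ are self-adjoint trace-class operators on
$\cH$. Choose orthonormal bases $(u_i)$ and $(v_j)$ of $\cH$ with $Au_i=a_iu_i$
and $Bv_j=b_jv_j$. Then
\begin{equation}\label{eq:identity}
  \dotp{u_i,(A-B)v_j} \ = \ (a_i-b_j)\,\dotp{u_i,v_j} \,.
\end{equation}

\subsection{Sums of random operators}

Recall that $F(A)=\tr(e^A-I)$.

\begin{lemma}\label{lem:taylor}
  \textup{(a)} For all $A$ and $X$, we have $F(A)-\tr(Xe^A)\le F(A-X)$.

  \textup{(b)} If $0\preceq X\preceq\frac12I$, then
  $F(A-X)\le F(A)-\frac34\tr(Xe^A)$.
\end{lemma}

\begin{proof}
  For real $a$ and $b$, Taylor's formula and convexity of the exponential give
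  \[
    0 \ \le \ (e^b-1)-(e^a-1)+(a-b)e^a
    \ = \ (a-b)^2\int_0^1(1-s)\,e^{(1-s)a+sb}\,ds
    \ \le \ (a-b)^2\Bigl(\frac{e^a}3+\frac{e^b}6\Bigr) \,.
  \]
  Also $(a-b)e^b\le(a-b)e^a$. Take $B=A-X$ and $p_{ij}=\dotp{u_i,v_j}^2$. By
  \eqref{eq:identity} and Parseval's identity,
  \[
    \sum_j(a_i-b_j)^kp_{ij} \ = \ \dotp{u_i,X^ku_i} \,,
    \qquad
    \sum_i(a_i-b_j)^kp_{ij} \ = \ \dotp{v_j,X^kv_j}
    \qquad (k=0,1,2) \,.
  \]
  Evaluate the scalar inequalities at $(a_i,b_j)$, multiply by $p_{ij}$, and
  sum over $i$ and $j$. Every series converges absolutely, since its terms are
  bounded by a constant times $(|a_i|+|b_j|)p_{ij}$. We get
  \[
    0 \ \le \ F(B)-F(A)+\tr(Xe^A)
    \ \le \ \tfrac13\tr(X^2e^A)+\tfrac16\tr(X^2e^B)
    \qquad\text{and}\qquad
    \tr(Xe^B) \ \le \ \tr(Xe^A) \,.
  \]
  The first inequality is (a). If $0\preceq X\preceq\frac12I$, then
  $X^2\preceq\frac12X$, so both $\tr(X^2e^A)$ and $\tr(X^2e^B)$ are at most
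  $\frac12\tr(Xe^A)$. The second inequality then gives (b), because
  $\frac12(\frac13+\frac16)=\frac14$.
\end{proof}

\begin{lemma}\label{lem:replace}
  Let $X_1,\dotsc,X_n$ be independent random operators with $X_i\succeq0$ and
  $\tr X_i\le1/2$. Then
  \[
    \E F\Bigl(\sum_{i=1}^n(\E X_i-X_i)\Bigr)
    \ \le \ F\Bigl(\frac14\sum_{i=1}^n\E X_i\Bigr) \,.
  \]
\end{lemma}

\begin{proof}
  The hypotheses imply $X_k\preceq\frac12I$. For any fixed $A$, parts (b) and
  (a) of Lemma~\ref{lem:taylor}, in that order, give
  \begin{equation}\label{eq:step}
    \E F(A-X_k)
    \ \le \ F(A)-\tfrac34\tr\bigl((\E X_k)\,e^A\bigr)
    \ \le \ F\bigl(A-\tfrac34\E X_k\bigr) \,.
  \end{equation}
  Let $Y_k=\sum_{i\le k}(\E X_i-X_i)+\frac14\sum_{i>k}\E X_i$. Its trace norm
  is at most $n$, so $F(Y_k)$ is bounded. The operator $A=Y_k+X_k$ depends only
  on $X_1,\dotsc,X_{k-1}$, and $A-\frac34\E X_k=Y_{k-1}$. Applying
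  \eqref{eq:step} conditionally on $X_1,\dotsc,X_{k-1}$ gives
  $\E F(Y_k)\le\E F(Y_{k-1})$. Hence $\E F(Y_n)\le F(Y_0)$.
\end{proof}

\subsection{Differences of functions of operators}

\begin{lemma}\label{lem:lipschitz}
  If $w\colon\R\to\R$ is $\ell$-Lipschitz, then
  $\norm{w(A)-w(B)}\le\norm{w(A)-w(B)}_{\HS}\le\ell\,\norm{A-B}_{\HS}$.
\end{lemma}

\begin{proof}
  The operators $w(A)$ and $w(B)$ have eigenbases $(u_i)$ and $(v_j)$, so the
  computation \eqref{eq:identity} applies to them as well. Thus
  \[
    \norm{w(A)-w(B)}_{\HS}^2
    \ = \ \sum_{i,j}\bigl(w(a_i)-w(b_j)\bigr)^2\dotp{u_i,v_j}^2
    \ \le \ \ell^2\sum_{i,j}(a_i-b_j)^2\dotp{u_i,v_j}^2
    \ = \ \ell^2\norm{A-B}_{\HS}^2 \,.
    \qedhere
  \]
\end{proof}

\end{document}
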